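\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Ha}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Div}{div}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1: #2.}\ }
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of existence and regularity for a non-parametric Plateau problem with partial free boundary}
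\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bellettini, Marziani and Scala on area-minimizing graphs over a convex planar domain, with a Dirichlet datum on finitely many boundary arcs and free contact with the horizontal plane. Existence and convexity of the contact set follow by cutting out triangles. One explicit barrier settles the behaviour at the Dirichlet boundary. The same barrier, together with a replacement in a small rectangle, gives the regularity of the free boundary, which we obtain for every minimizer.
\end{abstract}

\noindent{\bf AMS (MOS) 2020 Subject Classification:} 49J45, 49Q05, 49Q20, 35R35.

\section{Introduction}

Let $\Om\subset\R^2$ be open, bounded and convex. Think of $n$ wire arches standing on $\partial\Om$, and of a soap film which hangs from them and may slide on the horizontal plane. The model case is that of two parallel half-circles, where the film of least area is half a catenoid or a pair of vertical half-discs. Bellettini, Marziani and Scala \cite{BMS} described such films as graphs, in the following way.

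Take distinct points $p_1,q_1,\dots,p_n,q_n\in\partial\Om$, ordered clockwise, and put $p_{n+1}:=p_1$. Call $\partial_i^D\Om$ the open arc from $p_i$ to $q_i$ and $\partial_i^0\Om$ the open arc from $q_i$ to $p_{i+1}$, and let $\partial^D\Om$ and $\partial^0\Om$ be the respective unions. The datum $\varphi\in C^0(\partial\Om)$ is positive on $\partial^D\Om$, is zero elsewhere, and its graph is a Lipschitz curve. Given an injective Lipschitz curve $\sigma_i:[0,1]\to\Ob$ from $q_i$ to $p_{i+1}$, let $E(\sigma_i)$ be the closed region between $\sigma_i$ and $\partial^0_i\Om$ (see Section \ref{sec:setting}). Let $\Sigma$ be the set of all $\sigma=(\sigma_1,\dots,\sigma_n)$ for which these regions have pairwise disjoint interiors; the curves may overlap each other and $\partial\Om$. With $E(\sigma):=\bigcup_iE(\sigma_i)$, one minimizes
\[
\F(\sigma,\psi):=\A(\psi;\Om)-|E(\sigma)|+\int_{\partial\Om}|\psi-\varphi|\,d\Ha^1
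\]
over
\[
\W:=\{(\sigma,\psi)\in\Sigma\times BV(\Om):\ \psi=0\text{ a.e. in }E(\sigma)\},
\]
where $\A$ is the relaxed area \eqref{eq:area}. Our purpose is to prove the following result.

\begin{theorem}\label{thm:main}
The functional $\F$ attains its minimum on $\W$. Every minimizer $(\sigma,\psi)$ has the following properties.
\begin{itemize}
\item[$(1)$] $E(\sigma)$ is the union of at most $n$ pairwise disjoint compact convex sets. Its boundary is made of $\partial^0\Om$ and of finitely many pairwise disjoint Lipschitz curves in $\Ob$, each joining some $p_i$ to some $q_j$. If $\partial_i^D\Om$ meets $\partial E(\sigma)$, then $\partial_i^D\Om$ is a segment and is contained in $\partial E(\sigma)$.
\item[$(2)$] $\psi$ is positive and real analytic in $\Om\setminus E(\sigma)$, and takes the datum $\varphi$ continuously on $\partial^D\Om\setminus\partial E(\sigma)$.
\item[$(3)$] $\psi$ is continuous and vanishes at every point of $\Om\cap\partial E(\sigma)$. This set is a finite, possibly empty, union of pairwise disjoint real analytic arcs, each joining some $p_i$ to some $q_j$.
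\end{itemize}
\end{theorem}

This contains the main theorem of \cite{BMS}, namely Theorem 1.1 there,\footnote{Statements of \cite{BMS} are quoted from the arXiv version of January 2022. We do not treat the comparison with parametric solutions for $n=1,2$, which is the subject of its Section 6.} in which (3) is asserted, with smooth arcs, for at least one minimizer. Regularity of all minimizers was obtained by Bellettini, Elshorbagy and Scala \cite{BES} for a related problem, with a specific datum on a rectangle.

We keep two ideas of \cite{BMS}: to convexify the contact set, and to compare the doubled graph with a symmetric least-area disc (see Section 4 and Lemmas 5.4 and 5.11 there). No result of \cite{BMS} is used. The proof becomes shorter at three points.

First, convexification is reduced to triangles. If $\psi$ vanishes along two sides of a triangle, the Gauss--Green formula allows us to put $\psi=0$ inside it. Secondly, the case-by-case study of the Dirichlet boundary through auxiliary Plateau problems is replaced by one comparison with the saddle $x_2=\eps(2x_1^2-t^2)$. Thirdly, we use a least-area disc only once, over a small rectangle. There one coordinate is monotone along the upper half of the contour, and this makes it easy to see that the upper half of the disc is a graph. The saddle then shows that the replacement has changed nothing, so there is no iteration over the arcs of the free boundary. In this way we also dispense with the embedding theorem of Meeks and Yau, with slicing of currents, and with the trace theory for the distance from a convex set.

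The underlying techniques are classical. The barrier is handled by a calibration. The study of the disc follows Rad\'o's lemma and Kneser's proof of the Rad\'o--Kneser--Choquet theorem \cite[Section 3.1]{Duren}; a related statement for two-to-one boundary values is due to Zwonek \cite{Zwonek}. Deducing regularity from a replacement and unique continuation is familiar from min-max theory \cite{Pitts}.

Section \ref{sec:prel} lists the results we quote and enlarges the class of competitors. Existence is proved in Section \ref{sec:ex} and regularity in Section \ref{sec:reg}.

\section{Preliminaries}\label{sec:prel}

\subsection{Area and perimeter}

Points of $\R^3$ are written $(x,t)=(x_1,x_2,t)$. We use freely the basic theory of $BV$ functions and sets of finite perimeter \cite{AFP,Giusti}. For $u\in BV_{\rm loc}(\R^2)$ and a bounded Borel set $B$ we put
\begin{equation}\label{eq:area}
\A(u;B):=\int_B\sqrt{1+|\nabla u|^2}\,dx+|D^su|(B).
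\end{equation}
This is the perimeter in $B\times\R$ of the subgraph of $u$. If $u\ge0$, the part of the reduced boundary of the subgraph lying in $\{t=0\}$ is $\{u=0\}\times\{0\}$, up to an $\Ha^2$-negligible set. Hence $V_u:=\{(x,t):|t|<u(x)\}$ satisfies
\begin{equation}\label{eq:double}
P(V_u;B\times\R)=2\A(u;B)-2|B\cap\{u=0\}|.
\end{equation}
We also recall that a set $V$ of locally finite perimeter has density $1/2$ on its reduced boundary $\partial^*V$, and density $0$ or $1$ at $\Ha^2$-a.e.\ other point.

\subsection{Two classical theorems}

The first is the regularity theorem for the non-parametric Dirichlet problem \cite[Theorems 14.13 and 15.9]{Giusti}; its boundary part is due to Miranda.

\begin{theorem}[\textbf{Minimal graphs}]\label{thm:graph}
Let $U\subset\R^2$ be open, bounded and convex, let $g\in L^\infty(\partial U)$, and let $u$ minimize $\A(u;U)+\int_{\partial U}|u-g|\,d\Ha^1$ in $BV(U)$. Then $u$ is a real analytic solution of the minimal surface equation in $U$, and $u(x)\to g(x_0)$ as $x\to x_0$ whenever $g$ is continuous at $x_0\in\partial U$.
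\end{theorem}

The second is the solution of the disc-type Plateau problem \cite[Chapter 4]{DHS}. Let $\D\subset\mathbb C$ be the open unit disc and $\D^+:=\D\cap\{\operatorname{Im}z>0\}$. For a rectifiable Jordan curve $\Gamma\subset\R^3$, let $\mathcal P(\Gamma)$ be the class of maps in $H^1(\D;\R^3)\cap C^0(\overline\D;\R^3)$ whose boundary values parametrize $\Gamma$ weakly monotonically, with either orientation. Let $m(\Gamma)$ be the infimum of their areas.

\begin{theorem}[\textbf{Douglas and Rad\'o}]\label{thm:DR}
The Dirichlet integral $\frac12\int_\D|\nabla X|^2$ attains its minimum on $\mathcal P(\Gamma)$, and this minimum is $m(\Gamma)$. Every minimizer is harmonic, has area $m(\Gamma)$, and maps $\partial\D$ homeomorphically onto $\Gamma$.
\end{theorem}

\subsection{Setting of the problem}\label{sec:setting}

Write $Z_i:=\overline{\partial_i^0\Om}$, $Z:=\bigcup_iZ_i=\partial\Om\setminus\partial^D\Om$ and $M:=\max\varphi$. In this subsection we place the origin in $\Om$. Once and for all, we extend each $\psi\in BV(\Om)$ to $\R^2$ by
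\[
\psi(\lambda z):=\varphi(z),\qquad z\in\partial\Om,\ \lambda\ge1.
\]
As $\varphi$ has bounded variation along $\partial\Om$, we have $\psi\in BV_{\rm loc}(\R^2)$, and
\[
\A(\psi;\Ob)=\A(\psi;\Om)+\int_{\partial\Om}|\psi-\varphi|\,d\Ha^1 .
\]
Since the exterior values are fixed, $\A(\psi;\Ob)$ and $|D\psi|(\Ob)$ are lower semicontinuous in $L^1(\Om)$.

The curves $\sigma_i$ matter only because they tie the contact set to $Z$. We retain just this feature.

\begin{definition}[\textbf{The class $\V$}]
An open, possibly empty, set $O\subset\Om$ is \emph{anchored} if each of its points can be joined to a point of $Z$ by a polygonal path which lies in $O$ except for its last point. We set
\[
\V:=\{(O,\psi):\ O\text{ anchored},\ \psi\in BV(\Om),\ \psi=0\text{ a.e. in }O\}
\]
and $\E(O,\psi):=\A(\psi;\Ob)-|O|$.
\end{definition}

A union of anchored sets is anchored, and so is the interior of a convex subset of $\Ob$ which meets $Z$.

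Let $\sigma\in\Sigma$. The arcs $\sigma_i([0,1])$, $[p_{i+1},2p_{i+1}]$, $2Z_i$ and $[2q_i,q_i]$ form a Jordan curve. If $J_i$ is the bounded domain it encloses, the region between $\sigma_i$ and $\partial_i^0\Om$ is $E(\sigma_i)=\overline{J_i}\cap\Ob$. We have
\[
J_i\setminus\Ob=\{\lambda z:\ 1<\lambda<2,\ z\in\partial_i^0\Om\},
\]
so a polygonal path in $J_i$ from a point of $J_i\cap\Om$ to this collar first meets $\partial\Om$ in $Z_i$. Thus $O_\sigma:=\bigcup_iJ_i\cap\Om$ is anchored. Since Lipschitz curves have zero area,
\begin{equation}\label{eq:WV}
E(\sigma)=Z\cup\overline{O_\sigma}\quad\text{and}\quad\F(\sigma,\psi)=\E(O_\sigma,\psi)\qquad\text{for all }(\sigma,\psi)\in\W.
\end{equation}

\begin{remark}\label{rem:trunc}
Truncating $\psi$ at the levels $0$ and $M$ increases neither $|\nabla\psi|$ nor $|D^s\psi|$, hence it does not increase $\E$. If $\E$ is unchanged, so is $|D\psi|(\Ob)$. By the coarea formula the bounded sets $\{\psi<-\tau\}$ and $\{\psi>M+\tau\}$ then have zero perimeter, and thus zero area, for a.e.\ $\tau>0$. Therefore minimizers of $\E$ satisfy $0\le\psi\le M$.
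\end{remark}

\section{Existence of minimizers}\label{sec:ex}

In this section we prove the following.

\begin{theorem}[\textbf{Existence and convexity}]\label{thm:ex}
$\E$ attains its minimum on $\V$. If $(O,\psi)$ is any minimizer and $K:=Z\cup\overline O$, then $|K\setminus O|=0$. Moreover, each connected component of $K$ is convex, contains some $Z_i$, and either has nonempty interior or coincides with that $Z_i$.
\end{theorem}

Let $u\in BV(\Om)$ be nonnegative. We call a Lipschitz arc in $\Ob$ \emph{null} for $u$ if, at $\Ha^1$-a.e.\ point of it, at least one of the two traces of $u$ is zero. For instance each $Z_i$ is null, because the exterior trace is $\varphi$. To \emph{cut out} a compact convex set $T\subset\Ob$ means to replace $u$ by $u_T:=u\chi_{\R^2\setminus T}$. Null arcs remain null after a cut.

\begin{lemma}[\textbf{One cut}]\label{lem:cut}
Let $T\subset\Ob$ be a compact convex set with nonempty interior, whose boundary consists of a segment $S$ and of an arc $N$ which is null for $u$. Then $|Du_T|(\Ob)\le|Du|(\Ob)$.
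\end{lemma}

\begin{proof}
Let $u_{\rm in}$ and $u_{\rm out}$ be the inner and outer traces on $\partial T$. The Gauss--Green formula, applied with the constant field equal to the outer normal of $S$, gives
\[
\int_Su_{\rm in}\,d\Ha^1-\int_Nu_{\rm in}\,d\Ha^1\le|Du|(\inter T).
\]
On $S$ we have $u_{\rm out}\le|u_{\rm out}-u_{\rm in}|+u_{\rm in}$, while on $N$ we have $u_{\rm out}=|u_{\rm out}-u_{\rm in}|-u_{\rm in}$. Therefore
\[
|Du_T|(T)=\int_{\partial T}u_{\rm out}\,d\Ha^1\le\int_{\partial T}|u_{\rm out}-u_{\rm in}|\,d\Ha^1+|Du|(\inter T)=|Du|(T).
\]
Outside $T$ nothing has changed.
\end{proof}

\begin{lemma}[\textbf{Cutting out a convex hull}]\label{lem:hull}
Suppose that any two points of $F\subset\Ob$ are joined in $F$ by a polygonal path whose sides are null for $u$, and let $C:=\overline{\conv F}$. Then $|Du_C|(\Ob)\le|Du|(\Ob)$, and every segment in $C$ is null for $u_C$.
\end{lemma}

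\begin{proof}
If $[a,b]$ and $[b,c]$ are null, Lemma \ref{lem:cut} lets us cut out the triangle $abc$ without increasing the variation, and then $[a,c]$ is null as well. If the three points are collinear, $[a,c]$ is null already. Now let $P$ be a polygonal path with null sides. After finitely many such cuts, all segments between vertices of $P$ are null. We can then cut out all triangles spanned by these vertices, and their union is $\conv P$. Hence $|Du_{\conv P}|(\Ob)\le|Du|(\Ob)$.

Choose such paths $P_1\subset P_2\subset\dots\subset F$ with union dense in $F$. The sets $\conv P_j$ increase to a dense convex subset of $C$, which must contain the relative interior of $C$. The inequality follows by lower semicontinuity. The last assertion is clear if $\inter C\ne\emptyset$. Otherwise $C$ is covered, up to its endpoints, by the null segments $\conv P_j$.
\end{proof}

\begin{lemma}[\textbf{Convexification}]\label{lem:conv}
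Let $(O,\psi)\in\V$ with $\psi\ge0$. There is a set $K^\star$, with $Z\cup\overline O\subset K^\star\subset\Ob$, which is a disjoint union of compact convex sets, each containing some $Z_i$, such that
\[
\E(\inter K^\star,\psi\chi_{\R^2\setminus K^\star})\le\E(O,\psi).
\]
The inequality is strict unless $|K^\star\setminus O|=0$.
\end{lemma}

\begin{proof}
For each $Z_i$ which is not a segment, cut out $\conv Z_i$ by Lemma \ref{lem:cut}. Now all segments in $\conv Z_i$ are null, for every $i$. Let $O_i$ be the set of points of $O$ having an anchoring path which ends in $Z_i$. Apply Lemma \ref{lem:hull} successively to $F=O_i\cup\conv Z_i$, $i=1,\dots,n$. We have then cut out $n$ compact convex sets which cover $Z\cup\overline O$. Whenever two of them meet, apply Lemma \ref{lem:hull} to their union, and replace them by its convex hull. After at most $n-1$ mergers the sets are disjoint. Call $K^\star$ their union. The resulting function $\psi^\star=\psi\chi_{\R^2\setminus K^\star}$ satisfies $|D\psi^\star|(\Ob)\le|D\psi|(\Ob)$.

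With $\omega(y):=\sqrt{1+|y|^2}-|y|>0$ we can write
\[
\E(O,\psi)=|D\psi|(\Ob)+\int_{\Om\setminus O}\omega(\nabla\psi)\,dx,
\]
and likewise for the new pair. As $\nabla\psi^\star=\nabla\psi$ a.e.\ outside $K^\star$, the energy has dropped by at least $\int_{K^\star\setminus O}\omega(\nabla\psi)\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
By Remark \ref{rem:trunc} and Lemma \ref{lem:conv} there is a minimizing sequence $(\inter K_j,\psi_j)$ with $0\le\psi_j\le M$ and with $K_j$ of the form described in that lemma. Let $C_{i,j}$ be the component of $K_j$ containing $Z_i$. By compactness in $BV$ and Blaschke's selection theorem, we may assume that $\psi_j\to\psi\in BV(\Om)$ in $L^1(\Om)$, and that $C_{i,j}$ converges in the Hausdorff distance to a compact convex set $C_i\supset Z_i$. The set $O:=\bigcup_i\inter C_i$ is anchored. By convexity $\chi_{C_{i,j}}\to\chi_{C_i}$ outside $\partial C_i$, so $\chi_{K_j}\to\chi_O$ a.e. Hence $\psi=0$ a.e.\ in $O$ and $|K_j|\to|O|$. By lower semicontinuity $(O,\psi)$ is a minimizer.

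Now let $(O,\psi)$ be any minimizer. Lemma \ref{lem:conv} gives $|K^\star\setminus O|=0$, so $\overline O$ is the union of the components of $K^\star$ with nonempty interior. Each arc $Z_i$ not contained in $\overline O$ lies in one of the other components. It is therefore a segment, and a component of $K$.
\end{proof}

\begin{cor}[\textbf{Minimizers of $\F$ in $\W$}]\label{cor:W}
$\F$ attains its minimum on $\W$. For every minimizer $(\sigma,\psi)$, the pair $(O_\sigma,\psi)$ minimizes $\E$ on $\V$.
\end{cor}

\begin{proof}
Let $(O,\psi)$ and $K$ be as in Theorem \ref{thm:ex}. For each component $C$ of $K$ with nonempty interior, select one index $i$ with $Z_i\subset C$ and let $\sigma_i$ parametrize $\partial C\setminus\partial_i^0\Om$, so that $E(\sigma_i)=C$. For all the remaining indices let $\sigma_i$ parametrize $Z_i$, so that $E(\sigma_i)=Z_i$. Then $\sigma\in\Sigma$, $E(\sigma)=K$, $(\sigma,\psi)\in\W$ and $\F(\sigma,\psi)=\min_\V\E$. Both claims now follow from \eqref{eq:WV}.
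\end{proof}

\section{Regularity of minimizers}\label{sec:reg}

Throughout this section $(O,\psi)$ is an arbitrary minimizer of $\E$ on $\V$, and $K:=Z\cup\overline O$. We take $\psi=0$ everywhere in $\Om\cap K$.

\begin{theorem}[\textbf{Boundary behaviour}]\label{thm:reg}
\mbox{}
\begin{itemize}
\item[{\rm(a)}] If $\partial_i^D\Om$ meets $K$, then it is a segment contained in $K$.
\item[{\rm(b)}] Near each point of $\Om\cap\partial K$, the set $\partial K$ is a real analytic curve and $\psi$ is continuous.
\end{itemize}
\end{theorem}

The proof rests on four lemmas.

\begin{lemma}[\textbf{Regularity outside $K$}]\label{lem:out}
$\psi$ is real analytic in $\Om\setminus K$, and it is continuous and positive in $\R^2\setminus K$.
\end{lemma}

\begin{proof}
Let $B$ be an open disc centred in $\Ob$ with $\overline B\cap K=\emptyset$. We may modify $\psi$ freely in the convex set $U:=B\cap\Om$. So Theorem \ref{thm:graph} applies, with $g$ the outer trace of $\psi$, which is $\varphi$ on $B\cap\partial\Om$. This gives analyticity in $\Om\setminus K$ and continuity in $\R^2\setminus K$.\footnote{Positivity is asserted only where $\psi$ is unknown, that is, in $\Om\setminus K$. Outside $\Om$ the extension is given by $\varphi$, and vanishes on the rays issuing from $Z$.} The set $\{x\in\Om\setminus K:\psi(x)=0\}$ is open by the strong maximum principle. It is also closed in $\R^2\setminus K$, because $\varphi>0$ on $\partial\Om\setminus K$. The complement of finitely many disjoint compact convex sets in the plane is connected, so this bounded set is empty.
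\end{proof}

\begin{lemma}[\textbf{The barrier}]\label{lem:barrier}
Let $C$ be a component of $K$ and $H$ an open half-plane disjoint from $C$. Let $b$ be an endpoint of the segment $C\cap\partial H$, which may reduce to $\{b\}$. If $b\notin Z$, then
\[
\liminf_{H\ni x\to b}\psi(x)=0.
\]
\end{lemma}

\begin{proof}
Assume that the lower limit is positive. Since $b\notin Z$, the set $C$ has nonempty interior, and either $b\in\Om$ or $\varphi(b)>0$. So for small $\delta>0$ the disc $B:=B_{3\delta}(b)$ meets neither $Z$ nor $K\setminus C$, and
\begin{equation}\label{eq:high}
\psi>3\delta\qquad\text{in }(B\cap H)\cup(B\setminus\Ob).
\end{equation}
Choose orthonormal coordinates with $H=\{x_2<0\}$, $b=(\delta,0)$ and $C\cap\partial H\subset\{x_1\le\delta\}$.

\step{1}{A competitor}
The point $(2\delta,0)$ is not in $K$, so $\psi$ is continuous there, with value at least $3\delta$. Also, $C\cap\{x_1\ge2\delta\}$ is a compact subset of $\{x_2>0\}$. Hence we can fix $\eps\in(0,\frac1{8\delta})$ such that
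\begin{gather}
\psi>\sqrt8\,\delta\quad\text{in a neighbourhood of }\{2\delta\}\times[0,8\eps\delta^2],\label{eq:side}\\
C\cap\{x_1\ge2\delta\}\subset\{x_2>2\eps x_1^2\}.\label{eq:far}
\end{gather}
Put $g(x_1,t):=\eps(2x_1^2-t^2)$ and
\[
Q:=\{(x,t):\ 0<x_1<2\delta,\ 0<x_2<g(x_1,t)\}.
\]
Then $Q=V_w$, where $w:=(2x_1^2-x_2/\eps)^{1/2}$ in $G:=\{0<x_1<2\delta,\ 0<x_2<2\eps x_1^2\}$ and $w:=0$ elsewhere. Note that $w\in BV(\R^2)$, $w\le\sqrt8\,\delta$ and $\overline G\subset B$. By \eqref{eq:high}, the function $v:=\max\{\psi,w\}$ agrees with $\psi$ outside $\Ob$.

The set $C':=C\cap\{x_2\ge2\eps\max\{x_1,0\}^2\}$ is convex and disjoint from $G$. By \eqref{eq:far} we have $C\setminus C'\subset\overline G$, so $C'$ contains $C\cap Z$. Thus $O':=\inter(K\setminus C)\cup\inter C'$ is anchored and $(O',v)\in\V$. Since $\psi>0$ in $\Om\setminus K$, the zero sets of $\psi$ and $v$ in $\Om$ are $O$ and $O'$, up to negligible sets. Writing $V:=V_\psi$, minimality and \eqref{eq:double} give
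\begin{equation}\label{eq:min}
P(V;\Ob\times\R)\le P(V\cup Q;\Ob\times\R).
\end{equation}

\step{2}{Calibration}
Let $A:=Q\setminus V\subset\Ob\times\R$. The set $G$ contains all points near $b$ with $x_2>0$, so it meets $\inter C$. Hence $A$ has positive volume. Set
\[
S_{\rm old}:=\partial^*A\cap\partial^*V,\qquad S_{\rm new}:=\partial^*A\setminus\partial^*V.
\]
Since $A$ and $V$ are disjoint, their densities add. It follows that $\partial^*(V\cup Q)=(\partial^*V\setminus S_{\rm old})\cup S_{\rm new}$ up to an $\Ha^2$-negligible set, and \eqref{eq:min} reads $\Ha^2(S_{\rm old})\le\Ha^2(S_{\rm new})$.

At $\Ha^2$-a.e.\ point of $S_{\rm new}$ the set $V$ has density $0$, so $A$ and $Q$ have the same blow-up there. Such a point belongs to $\partial Q$. It is not on the flat faces $\{x_2=0\}$ and $\{x_1=2\delta\}$ of $Q$, where $V$ has lower density at least $1/2$ by \eqref{eq:high} and \eqref{eq:side}. So it lies on the face $\{x_2=g\}$, and the outer normal $\nu_A$ coincides there with
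\[
\xi:=\frac{(-\partial_{x_1}g,\,1,\,-\partial_tg)}{\sqrt{1+|\nabla g|^2}}.
\]
In $Q$ we have $0<4\eps x_1<1$, and therefore
\[
\Div\xi=-\frac{2\eps\,(1+8\eps^2t^2-16\eps^2x_1^2)}{(1+|\nabla g|^2)^{3/2}}<0.
\]
As $|\xi|=1$, we reach the contradiction
\[
0>\int_A\Div\xi\,dx\,dt=\int_{\partial^*A}\xi\cdot\nu_A\,d\Ha^2\ge\Ha^2(S_{\rm new})-\Ha^2(S_{\rm old})\ge0.\qedhere
\]
\end{proof}

We next prove Rad\'o's lemma in the form we need.

\begin{lemma}[\textbf{Critical points}]\label{lem:rado}
Let $u\in C^0(\overline\D)$ be harmonic in $\D$ and nonconstant. Let $Y=\overline\D$; if $u(\bar z)=u(z)$ for all $z$, we also allow $Y=\overline{\D^+}$. If $\nabla u(z_0)=0$ at some $z_0\in\inter Y$, then $\{z\in Y\cap\partial\D:u(z)\ne u(z_0)\}$ has at least four components.
\end{lemma}

\begin{proof}
We may assume $u(z_0)=0$. Near $z_0$, the set $\{u\ne0\}$ consists of at least four sectors, on which the sign of $u$ alternates. They lie in distinct components of $Y\cap\{u\ne0\}$. Otherwise, joining two of them, we would get a Jordan curve in $Y$ through $z_0$ on which $u$ does not change sign, and which encloses points of the opposite sign. This is excluded by the maximum principle.

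On each of these components $|u|$ attains a positive maximum. The maximum point is a local extremum of $u$ in $\overline\D$ (by symmetry, if $Y=\overline{\D^+}$), so it lies on $\partial\D$. Thus each of the components meets $\partial\D$.
\end{proof}

\begin{lemma}[\textbf{Least-area discs over a rectangle}]\label{lem:disc}
Let $R:=(-r,r)\times(-s,s)$ and $a_\pm:=(\pm r,y_\pm)$ with $|y_\pm|<s$. Let $\Lambda\subset\partial R$ be the closed arc from $a_-$ to $a_+$ containing the top side. Let $f\in C^0(\Lambda)$ have bounded variation and be positive on $\Lambda\setminus\{a_\pm\}$. Let $\Gamma$ be the rectifiable Jordan curve made of the graphs of $f$ and $-f$ and of the segments $\{a_\pm\}\times[-f(a_\pm),f(a_\pm)]$.

Then there are a continuous $\tilde k:[-r,r]\to(-s,s)$, real analytic in $(-r,r)$ and with $\tilde k(\pm r)=y_\pm$, and a function $u\in W^{1,1}(R)\cap C^0(\overline R\setminus\{a_\pm\})$ such that, away from $a_\pm$,
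\[
u=f\ \text{ on }\Lambda,\qquad u=0\ \text{ in }\{x_2\le\tilde k(x_1)\},
\]
and $2\A(u;U)=m(\Gamma)$, where $U:=\{x\in R:x_2>\tilde k(x_1)\}$.
\end{lemma}

\begin{proof}
Let $X=(X_1,X_2,X_3)$ be a minimizer as in Theorem \ref{thm:DR}.

\step{1}{$X$ can be chosen symmetric}
The function $X_3$ has exactly two zeros on $\partial\D$, and it changes sign at them. By Lemma \ref{lem:rado}, $\nabla X_3\ne0$ on $\D\cap\{X_3=0\}$. By the maximum principle, the zero set in $\overline\D$ contains no Jordan curve. So each component of $\D\cap\{X_3=0\}$ is an arc running from one boundary zero to the other, and there is exactly one. It divides $\D$ into the Jordan domains $\{X_3>0\}$ and $\{X_3<0\}$.

Changing the sign of $X_3$ if necessary, we may assume that the first domain carries at most half of the Dirichlet integral. Map $\D^+$ conformally onto it. By Carath\'eodory's theorem the map extends to a homeomorphism of the closures, and we normalize it so that $[-1,1]$ corresponds to the dividing arc. Compose it with $X$, and extend the result to $\overline\D$ so that the first two components are even and the third is odd under $z\mapsto\bar z$. The new map belongs to $\mathcal P(\Gamma)$ and has no larger Dirichlet integral. It is therefore again a minimizer, which we still call $X$.

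Put $h:=(X_1,X_2)$. This map is harmonic and even, and it sends the upper half-circle weakly monotonically onto $\Lambda$. By the strong maximum principle, $h(\D)\subset R$.

\step{2}{$h([-1,1])$ is a graph}
For $|c|<r$ the plane $\{x_1=c\}$ meets $\Gamma$ in exactly two points. By Lemma \ref{lem:rado} with $Y=\overline\D$, the function $X_1$ has no critical point in $\D$. On the diameter $(-1,1)$ its normal derivative vanishes by symmetry, so its tangential derivative does not. Hence $h$ maps $[-1,1]$ homeomorphically onto the graph of a function $\tilde k$ with the stated properties. In particular, $h|_{\partial\D^+}$ parametrizes the Jordan curve $\partial U$ weakly monotonically.

\step{3}{$X(\D^+)$ is a graph}
Any line cuts $\Lambda$ into at most three pieces. By Lemma \ref{lem:rado} with $Y=\overline{\D^+}$, no function $e\cdot h$ with $e\in\R^2\setminus\{0\}$ has a critical point in $\D^+$. So $\det\nabla h$ does not vanish in $\D^+$, and it has constant sign there. The number of preimages in $\D^+$ of a point $x\notin\partial U$ is then the absolute value of the winding number of $h|_{\partial\D^+}$ about $x$. This is $1$ for $x\in U$ and $0$ for $x\notin\overline U$. Being open and contained in $\overline U$, the set $h(\D^+)$ also misses $\partial U$. Thus $h:\D^+\to U$ is a diffeomorphism.

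Define $u:=X_3\circ h^{-1}$ in $U$ and $u:=0$ in $R\setminus U$. Then $2\A(u;U)=m(\Gamma)$. When $x\in U$ tends to $x_0\in\partial U\setminus\{a_\pm\}$, the point $h^{-1}(x)$ tends to the unique preimage of $x_0$ in $\partial\D^+$. This gives the continuity and the boundary values of $u$. Finally, the functions $\max\{u-\eta,0\}$, $\eta>0$, are locally Lipschitz in $R$. As $\eta\to0$ they converge uniformly to $u$, and their gradients converge in $L^1(R)$ to $\chi_U\nabla u$. So $u\in W^{1,1}(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
(a). Let $x_0\in\partial_i^D\Om$ belong to a component $C$ of $K$, and let $H$ be an open half-plane disjoint from $\Ob$ with $x_0\in\partial H$. The segment $S:=C\cap\partial H$ lies in $\partial\Om$. At each of its endpoints $b$ we have $\lim_{H\ni x\to b}\psi(x)=\varphi(b)$, so Lemma \ref{lem:barrier} forces $b\in Z$. Thus $S$ is an arc of $\partial\Om$ which meets $\partial_i^D\Om$ and has no endpoint in it. It follows that $\partial_i^D\Om\subset S$.

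\medskip
(b). Let $x_0\in\Om\cap\partial C$, where $C$ is a component of $K$. By Theorem \ref{thm:ex}, $C$ has nonempty interior. So in suitable orthonormal coordinates centred at $x_0$ there is a rectangle $R=(-r,r)\times(-s,s)$, with $\overline R\subset\Om$, such that
\[
K\cap\overline R=C\cap\overline R=\{x\in\overline R:\ x_2\le k(x_1)\},
\]
where $k$ is Lipschitz and $|k|<s$. Decreasing $r$, we can assume that the points of $\overline R$ strictly below the graph of $k$ are in $\inter C$. By Fubini's theorem we can also assume that $\partial_{x_2}\psi(\pm r,\cdot)$ is integrable on $(k(\pm r),s)$. Then $\psi|_{\partial R\setminus K}$ extends to a function $f$ as in Lemma \ref{lem:disc}, with $y_\pm=k(\pm r)$. Let $\Gamma$, $\tilde k$, $u$ and $U$ be as in that lemma.

\step{1}{An upper bound for $m(\Gamma)$}
For small $\eps>0$ we span $\Gamma$ by a surface made of five pieces:
\begin{itemize}
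\item the wall $\{|x_1|\le r,\ x_2=k(x_1)+\eps,\ |t|\le\psi(x)\}$;
\item the graphs of $\psi$ and $-\psi$ over $\{x\in\overline R:x_2\ge k(x_1)+\eps\}$, where $\psi$ is smooth;
\item the two flat strips $\{x_1=\pm r,\ y_\pm\le x_2\le y_\pm+\eps,\ |t|\le f(x)\}$.
\end{itemize}
Each piece has a Lipschitz parametrization on a square. For the strips one uses $(\tau,\lambda)\mapsto(x(\tau),\lambda f(x(\tau)))$, where $|\lambda|\le1$ and $\tau$ is proportional to arc length on the graph of $f$. The last four pieces are attached to the four sides of the wall. We obtain a Lipschitz map on a cross-shaped polygon and, after a bi-Lipschitz change of variables, an element of $\mathcal P(\Gamma)$. Hence
\[
\tfrac12m(\Gamma)\le\A(\psi;R\setminus K)+\int_{-r}^r\psi(x_1,k(x_1)+\eps)\sqrt{1+k'(x_1)^2}\,dx_1+2M\eps .
\]
As $\eps\to0$, the function $\psi(\cdot,k(\cdot)+\eps)$ converges in $L^1$ to the upper trace of $\psi$ on the graph of $k$. The lower trace is zero, so the integral tends to $|D\psi|(R\cap\partial K)$. We conclude that
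\begin{equation}\label{eq:compare}
\A(u;U)=\tfrac12m(\Gamma)\le\A(\psi;R)-|K\cap R|.
\end{equation}

\step{2}{The replacement is a minimizer}
Let $\tilde\psi:=u$ in $R$ and $\tilde\psi:=\psi$ elsewhere, and let
\[
\tilde O:=((\inter K)\setminus R)\cup\{x\in R:\ x_2<\tilde k(x_1)\}.
\]
This set is open, because $\tilde k(\pm r)=k(\pm r)$. It is also anchored. Indeed, an anchoring path in $\inter K$ which starts outside $R$ can be diverted around $R$ along the connected polygonal arc $\partial R\cap\inter C$, and the points of $\tilde O\cap R$ are joined to this arc by vertical segments. Both $\psi$ and $\tilde\psi$ are continuous at the points of $\partial R\setminus\{a_\pm\}$, so their gradients do not charge $\partial R$. Thus \eqref{eq:compare} gives $\E(\tilde O,\tilde\psi)\le\E(O,\psi)$, and $(\tilde O,\tilde\psi)$ is a minimizer.

The set $\tilde K:=Z\cup\overline{\tilde O}$ is obtained from $K$ by replacing $C$ with the connected set
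\[
\tilde C:=(C\setminus R)\cup\{x\in R:\ x_2\le\tilde k(x_1)\}.
\]
By Theorem \ref{thm:ex} and Lemma \ref{lem:out}, $\tilde C$ is convex and $\tilde\psi$ is positive and analytic in $\Om\setminus\tilde K$.

\step{3}{The replacement coincides with $\psi$}
The functions $\psi$ and $\tilde\psi$ agree above the top side of $R$. By analytic continuation they agree in $\{x\in R:x_2>\max\{k(x_1),\tilde k(x_1)\}\}$. If $\tilde k(x_1)>k(x_1)$ for some $x_1$, then $\psi$ vanishes at $(x_1,\tilde k(x_1))\in\Om\setminus K$, which is impossible. So $\tilde C\subset C$, and $\psi=\tilde\psi$ outside $K$.

Suppose that $\tilde C\ne C$. Since $\tilde C$ is compact and convex, there is a linear function $\ell$ with $\max_C\ell>\max_{\tilde C}\ell$. Let $H:=\{\ell>\max_C\ell\}$ and let $b$ be an endpoint of $C\cap\partial H$. Then $b\in C\setminus\tilde C\subset\Om\setminus\tilde K$, and
\[
\lim_{H\ni x\to b}\psi(x)=\tilde\psi(b)>0,
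\]
contrary to Lemma \ref{lem:barrier}. Hence $k=\tilde k$ is analytic in $(-r,r)$, and $\psi=u$ is continuous in $R$.
\end{proof}

It remains to collect the results.

\begin{proof}[Proof of Theorem \ref{thm:main}]
A minimizer exists by Corollary \ref{cor:W}. If $(\sigma,\psi)$ is any minimizer, that corollary and \eqref{eq:WV} show that the results above apply with $K=E(\sigma)$. Note that $K\cap\partial\Om=\partial K\cap\partial\Om$. So Theorem \ref{thm:ex} and Theorem \ref{thm:reg}(a) give the first and the last assertion of (1), and Lemma \ref{lem:out} gives (2).

Let $C$ be a component of $K$. If its interior is empty, then $\partial C=Z_i$ is itself a segment joining $p_{i+1}$ to $q_i$. Otherwise $\partial C$ is a Lipschitz Jordan curve. It contains each arc $Z_i$ that it meets and, when oriented clockwise, runs through it from $q_i$ to $p_{i+1}$. Removing the corresponding open arcs $\partial_i^0\Om$ leaves finitely many disjoint closed Lipschitz arcs, each going from some $p_i$ to some $q_j$ and meeting $Z$ only at its endpoints. This completes (1).

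By Theorem \ref{thm:reg}(a), each of these last arcs either is a segment $\overline{\partial_i^D\Om}$, or lies in $\Om$ except for its endpoints. Now (3) follows from Theorem \ref{thm:reg}(b).
\end{proof}

\begin{remark}
The function $\psi$ also tends to $0$ at every point of $Z$, a property included in \cite[Theorem 5.1]{BMS}. Indeed, let $\bar\psi\ge0$ minimize $\A(\cdot\,;\Ob)$ on all of $BV(\Om)$. The submodularity of the perimeter, applied to subgraphs, gives
\[
\A(\min\{\psi,\bar\psi\};\Ob)+\A(\max\{\psi,\bar\psi\};\Ob)\le\A(\psi;\Ob)+\A(\bar\psi;\Ob).
\]
Since $(O,\min\{\psi,\bar\psi\})\in\V$, the first term on the left is at least $\A(\psi;\Ob)$. So $\max\{\psi,\bar\psi\}$ minimizes $\A(\cdot\,;\Ob)$ as well, and by Theorem \ref{thm:graph} it tends to $\varphi=0$ on $Z$.
\end{remark}

\end{document}
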